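\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Var}{Var}

\title[Linear systems in random sets: a short proof]{Thresholds and Poisson limits for linear systems in random sets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

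\begin{abstract}
We give a short, self-contained proof of the results of Ru\'e, Spiegel and Zumalac\'arregui on non-trivial solutions of $M\bx=\mathbf 0$ in a random subset of $\{1,\dots,n\}$: the threshold for their appearance, and the Poisson law for their number at the threshold. A dimension count gives the $0$-statement. One estimate on the effect of adding a few elements to the random set gives the $1$-statement, the Poisson law and its converse. No auxiliary systems of equations are needed, and no moment beyond the third.

Furthermore, we show that the converse is false under the original wording of ``strictly balanced'', and we prove it under the corrected one.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many of the configurations studied in combinatorial number theory, such as arithmetic progressions, Schur triples and additive quadruples, are solutions of a system of linear equations. The extremal question asks how large a set avoiding them can be. The typical question asks how large a random set has to be before it contains them. Ru\'e, Spiegel and Zumalac\'arregui~\cite{RSZ} answered the typical question for general systems, and our aim is to give a simpler proof of their answer.

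Throughout, $\mA$ is the random set that contains each element of $[n]=\{1,\dots,n\}$ independently with probability $p=p(n)$. A function $t(n)$ is a \emph{threshold} for a property if the probability that $\mA$ has the property
\begin{itemize}
\item[(i)] tends to $0$ whenever $p/t(n)\to0$ (the $0$-statement), and
\item[(ii)] tends to $1$ whenever $p/t(n)\to\infty$ (the $1$-statement).
\end{itemize}

Fix an integer matrix $M$ with $r$ rows and $m$ columns, where $1\le r<m$. We assume that $M$ is \emph{admissible}, meaning that
\begin{enumerate}
\item $M\bx=\mathbf 0$ has a solution with positive entries (\emph{positivity}),
\item for all $i\ne j$ it has a solution with $x_i\ne x_j$ (\emph{irredundancy}),
\item $M$ has rank $r$.
\end{enumerate}
Given a solution $\bx$, form the matrix $M_\bx$ by adding together the columns of $M$ at whose positions $\bx$ takes the same value. The solution is \emph{non-trivial} if $\rk M_\bx=r$. In particular, \emph{proper} solutions, those with pairwise distinct entries, are non-trivial.

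Write $\bx_\pi$ for the rearrangement of $\bx$ by a permutation $\pi$ of $[m]$. Let $G$ be the group of those $\pi$ that send every solution to a solution, and put $\sigma(M)=|G|$. The solutions $\bx$ and $\bx_\pi$ with $\pi\in G$ are called \emph{equivalent}. The random variable of interest is
\[
X=\text{the number of equivalence classes of non-trivial solutions in }\mA^m .
\]

For $Q\subseteq[m]$ let $M^{\overline Q}$ consist of the columns of $M$ outside $Q$, and put $r_Q=r_Q(M)=r-\rk M^{\overline Q}$.

\begin{definition}\label{def:c}
Let
\[
c(M)=\max_{\emptyset\ne Q\subseteq[m]}\frac{|Q|}{|Q|-r_Q}.
\]
A set $Q$ attaining the maximum is called \emph{densest}. The matrix $M$ is \emph{strictly balanced} if $[m]$ is its only densest set.
\end{definition}

\begin{theorem}[\cite{RSZ}]\label{thm:threshold}
For every admissible matrix $M$, the function $n^{-1/c(M)}$ is a threshold for $\mA$ to contain a non-trivial solution of $M\bx=\mathbf 0$.
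\end{theorem}

To describe what happens at the threshold, let $V=\{\bx\in\RR^m:M\bx=\mathbf 0\}$ and $\mP_M=V\cap[0,1]^m$. As usual in lattice point counting, volume in $V$ is normalised so that the lattice $V\cap\ZZ^m$ has covolume $1$.

\begin{theorem}[\cite{RSZ}]\label{thm:local}
Let $M$ be admissible, fix $C>0$, and put $p=Cn^{-1/c(M)}$ and $\mu=C^m\Vol(\mP_M)/\sigma(M)$. If $M$ is strictly balanced, then
\[
\lim_{n\to\infty}\PP(X=t)=e^{-\mu}\frac{\mu^t}{t!}\qquad\text{for every integer }t\ge0 .
\]
Otherwise $X$ does not converge in distribution to a Poisson variable of any mean.
\end{theorem}

The wording of ``strictly balanced'' in~\cite{RSZ} is more restrictive than Definition~\ref{def:c}. Hence the first half of Theorem~\ref{thm:local} contains the statement made there. The second half is false under that wording, so a correction is unavoidable. Both points are proved in Section~\ref{sec:related}.

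Two families illustrate the statements.

\subsubsection*{Arithmetic progressions} For progressions of length $k\ge3$ we have $m=k$ and $|Q|-r_Q=\min\{|Q|,2\}$. The system is strictly balanced, its threshold is $n^{-2/k}$, and $\mu=C^k/(2k-2)$.

\subsubsection*{Single equations} For an admissible equation with $m$ non-zero coefficients we have $r_Q=0$ whenever $Q\ne[m]$. The equation is strictly balanced and its threshold is $n^{-(m-1)/m}$. This covers the equations behind sum-free sets and Sidon sets.

\subsection*{Outline} \emph{Section~\ref{sec:art}} discusses earlier work and \emph{Section~\ref{sec:tools}} fixes notation. \emph{Sections~\ref{sec:count}}, \emph{\ref{sec:trivial}} and~\emph{\ref{sec:plant}} contain one lemma each, on the number of solutions, on repeated entries and on planted sets. Theorem~\ref{thm:threshold} is deduced in \emph{Section~\ref{sec:threshold}} and Theorem~\ref{thm:local} in \emph{Section~\ref{sec:local}}. \emph{Section~\ref{sec:related}} compares the two notions of balance.

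\section{State of the art}\label{sec:art}

\subsubsection*{Graphs and matroids} Both theorems are modelled on results for small subgraphs of random graphs. There the threshold is due to Erd\H{o}s and R\'enyi~\cite{ER} and Bollob\'as~\cite{Bo}, the Poisson law to Bollob\'as~\cite{Bo} and Karo\'nski and Ruci\'nski~\cite{KR}, and its converse to Ruci\'nski and Vince~\cite{RV}. Oxley~\cite{Ox} studied analogous questions for matroids in random subsets of projective spaces. Our quantities $\Phi_Q$ and our variance estimates follow the standard treatment of graphs in~\cite[Chapter~3]{JLR}.

\subsubsection*{Linear systems} The definition of non-trivial solutions comes from~\cite{RSZ} and extends that of Ruzsa~\cite{Rz}. The parameters $r_Q$ go back to R\"odl and Ruci\'nski~\cite{RR}. Janson and Ruci\'nski~\cite{JR} used the hypergraph of solution sets together with the bound~\eqref{eq:affine} below.

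The proof in~\cite{RSZ} works with matrices throughout. Its $0$-statement constructs subsystems by Gaussian elimination, shows that they inherit non-triviality, and then contracts their columns. Its Poisson law computes every factorial moment, by gluing $t$ contracted matrices together and bounding the rank inductively, and then applies Brun's sieve. The converse invokes the moment problem, and for unbalanced systems it refers to an argument for graphs. Subsystems reappear in work of Spiegel~\cite{Sp}, and glued matrices in the central limit theorem of Ru\'e and W\"otzel~\cite{RW}. We know of no simpler earlier proof for general systems.

Theorem~\ref{thm:threshold} is still proved here by first and second moments, but we work with the solution space instead of the matrix. Subsystems and their contractions are replaced by the dimension formula for the intersection of two subspaces (Lemma~\ref{lem:trivial}). All glued matrices are replaced by one first moment bound (Lemma~\ref{lem:plant}). A recursion for $\PP(X=t)$ replaces the sieve, and a comparison of variance and mean gives the whole converse. A Riemann sum takes the place of Ehrhart's theorem.

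\subsubsection*{Poisson approximation} The recursion is the size-bias idea behind the Chen--Stein method~\cite{Ch,Ba,BHJ}, although we need no theorem from that theory. For arithmetic progressions, the Chen--Stein method was applied by Barhoumi-Andr\'eani, Koch and Liu~\cite{BKL}. Chen and Greenhill~\cite{CG} obtained Poisson limits for sufficiently regular patterns in finite vector spaces. They bound moments by conditioning on the presence of a few patterns, as we do for the third moment.

\section{Tools}\label{sec:tools}

We abbreviate $c=c(M)$ and $d=\dim V=m-r$. We always write
\[
p=Cn^{-1/c},
\]
where $C>0$ may depend on $n$ unless it is said to be fixed. Implied constants depend only on $M$, and also on $C$ when $C$ is fixed. We take $n$ large in terms of $M$.

\subsection{Lattice points} A point of a $j$-dimensional affine subspace $L\subseteq\RR^k$ is determined by a suitable choice of $j$ of its coordinates. Hence
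\begin{equation}\label{eq:affine}
|L\cap S^k|\le|S|^j\qquad\text{for every finite }S\subseteq\RR .
\end{equation}
Since $M$ is integral, $V\cap\ZZ^m$ is a lattice of rank $d$. The set $\mP_M$ is bounded and convex, hence Jordan measurable in $V$, and Riemann sums give
\begin{equation}\label{eq:riemann}
|V\cap\{0,\dots,n\}^m|=(\Vol(\mP_M)+o(1))\,n^d .
\end{equation}
By positivity $V$ meets the open cube $(0,1)^m$, so $\Vol(\mP_M)>0$.

\subsection{Projections} For $Q\subseteq[m]$ let $\bx_Q=(x_i)_{i\in Q}$. For a subspace $W\subseteq\RR^m$ let $W_Q=\{\bw_Q:\bw\in W\}$. The kernel of the projection $V\to V_Q$ is a copy of $\ker M^{\overline Q}$, which has dimension $m-|Q|-(r-r_Q)$. Therefore
\[
d_Q:=\dim V_Q=|Q|-r_Q .
\]
Positivity gives $d_Q\ge1$ for $Q\ne\emptyset$, so $c$ is finite. Also $c\ge m/d>1$. For $Q\neq\emptyset$ we set
\begin{equation}\label{eq:phi}
\Phi_Q=n^{d_Q}p^{|Q|}=C^{|Q|}\,n^{d_Q-|Q|/c}.
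\end{equation}
The last exponent is zero if $Q$ is densest and positive otherwise. In particular $\Phi_Q\ge C^{|Q|}$ for every $Q\ne\emptyset$.

\section{Counting solutions up to symmetry}\label{sec:count}

Call a solution \emph{generic} if it is proper and each of its rearrangements that solves the system is equivalent to it. Let $\mH$ be the family of the sets $\{x_1,\dots,x_m\}$, where $\bx\in[n]^m$ is a generic solution. We call these sets \emph{edges}. Each edge comes from exactly one equivalence class, and that class consists of $\sigma(M)$ generic solutions.

\begin{lemma}\label{lem:count}
Only $O(n^{d-1})$ solutions in $[n]^m$ are not generic, and
\[
|\mH|=\big(\Vol(\mP_M)/\sigma(M)+o(1)\big)\,n^d .
\]
\end{lemma}

\begin{proof}
A solution that has a zero entry or is not generic lies in one of the subspaces
\[
\{\bx\in V:x_i=0\},\qquad\{\bx\in V:x_i=x_j\},\qquad\{\bx\in V:\bx_\pi\in V\},
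\]
where $i\ne j$ and $\pi\notin G$. These are smaller than $V$ by positivity, irredundancy and the definition of $G$, respectively. By~\eqref{eq:affine} they contain $O(n^{d-1})$ points of $\{0,\dots,n\}^m$. Now apply~\eqref{eq:riemann}.
\end{proof}

Let $Y$ be the number of edges contained in $\mA$. Then $Y\le X$, and
\begin{equation}\label{eq:lambda}
\lambda:=\EE Y=|\mH|\,p^m=\big(\Vol(\mP_M)/\sigma(M)+o(1)\big)\,\Phi_{[m]} .
\end{equation}

\section{Non-trivial solutions}\label{sec:trivial}

In a non-trivial solution each repeated entry costs one degree of freedom, and this remains true in every projection. That is the only use we make of non-triviality.

\begin{lemma}\label{lem:trivial}
Let $Q$ be densest and $1\le s\le|Q|$. The probability that some non-trivial solution $\bx\in\mA^m$ has exactly $s$ distinct entries in $\bx_Q$ is
\[
O\big(C^s\,n^{-(|Q|-s)(1-1/c)}\big).
\]
\end{lemma}

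\begin{proof}
Given such a solution, let $W=\{\bw\in\RR^m:w_i=w_j\text{ whenever }x_i=x_j\}$. The column space of $M_\bx$ is $MW$. So non-triviality says that $MW=\RR^r$, that is, $V+W=\RR^m$. Projecting gives $V_Q+W_Q=\RR^Q$. Since $\dim W_Q=s$, we obtain
\[
\bx_Q\in V_Q\cap W_Q,\qquad\dim(V_Q\cap W_Q)=d_Q+s-|Q| .
\]
There are $O(1)$ possible spaces $W$, so by~\eqref{eq:affine} there are $O(n^{d_Q+s-|Q|})$ candidates for $\bx_Q$. Each has all its entries in $\mA$ with probability $p^s$. Take a union bound and substitute $d_Q=|Q|/c$ and $p=Cn^{-1/c}$.
\end{proof}

\begin{corollary}\label{cor:XY}
If $[m]$ is densest and $C$ is fixed, then $\lambda\to\mu$ and $\PP(X\ne Y)\to0$.
\end{corollary}

\begin{proof}
Here $\Phi_{[m]}=C^m$, so $\lambda\to\mu$ by~\eqref{eq:lambda}. If $X\ne Y$, then $\mA^m$ contains a non-trivial solution that is not generic. A proper one occurs with probability $O(n^{d-1}p^m)=O(1/n)$ by Lemma~\ref{lem:count}. One with repeated entries occurs with probability $o(1)$ by Lemma~\ref{lem:trivial}, applied with $Q=[m]$ and $s<m$.
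\end{proof}

\section{Planted sets}\label{sec:plant}

For $B\subseteq[n]$ let $Y_B$ be the number of edges contained in $\mA\cup B$. By independence, $Y_B$ is distributed as $Y$ conditioned on $B\subseteq\mA$.

\begin{lemma}\label{lem:plant}
Let $B\subseteq[n]$ with $|B|\le2m$, and let $1\le k\le m$. The expected number of edges $f\subseteq\mA\cup B$ with $|f\cap B|=k$ is $O\big(\lambda\sum_{|Q|=k}\Phi_Q^{-1}\big)$.
\end{lemma}

\begin{proof}
Order an edge $f$ with $|f\cap B|=k$ as a solution $\bx$, and let $Q=\{i:x_i\in B\}$. Given $Q$, there are $O(1)$ choices for $\bx_Q$. Each confines $\bx$ to an affine space of dimension $d-d_Q$. The $m-k$ elements of $f\setminus B$ lie in $\mA$ with probability $p^{m-k}$. By~\eqref{eq:affine} and~\eqref{eq:lambda}, the contribution of $Q$ is
\[
O(n^{d-d_Q}p^{m-|Q|})=O(\Phi_{[m]}/\Phi_Q)=O(\lambda/\Phi_Q).\qedhere
\]
\end{proof}

The edges disjoint from $B$ contribute at most $\lambda$ to $\EE Y_B$. Since $\Phi_Q\ge C^{|Q|}$, the lemma gives
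\begin{equation}\label{eq:plant}
\EE Y_B\le\lambda\big(1+O(C^{-1}+C^{-m})\big)\qquad\text{whenever }|B|\le2m .
\end{equation}
Conditioning on the presence of an edge, we deduce that
\begin{equation}\label{eq:second}
\EE Y^2=\sum_{e\in\mH}p^m\,\EE Y_e\le\lambda^2\big(1+O(C^{-1}+C^{-m})\big).
\end{equation}

\section{Proof of Theorem~\ref{thm:threshold}}\label{sec:threshold}

\subsection{The 0-statement} Let $C\le1$. Choose a densest set $Q$ and sum the bound of Lemma~\ref{lem:trivial} over $s$. This gives $\PP(X>0)=O(C)$, which tends to $0$ when $C\to0$.

\subsection{The 1-statement} Let $C\ge1$. Chebyshev's inequality and~\eqref{eq:second} give
\[
\PP(X=0)\le\PP(Y=0)\le\Var(Y)/\lambda^2=O(1/C),
\]
which tends to $0$ when $C\to\infty$. \qed

\section{Proof of Theorem~\ref{thm:local}}\label{sec:local}

In this section $C$ is fixed. Note that $p\to0$.

\subsection{Sufficiency} Let $M$ be strictly balanced. By Corollary~\ref{cor:XY} we have $\lambda\to\mu$, and we may work with $Y$ instead of $X$.

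For an edge $e$ we have $Y_e=Y+1$, unless $e\subseteq\mA$ or some other edge inside $\mA\cup e$ meets $e$. Such an edge meets $e$ in fewer than $m$ points, so Lemma~\ref{lem:plant} and~\eqref{eq:phi} give
\[
\PP(Y_e\ne Y+1)\le p^m+O\Big(\lambda\sum_{\emptyset\ne Q\subsetneq[m]}\Phi_Q^{-1}\Big)=o(1),
\]
uniformly in $e$. Consequently, for every fixed $t\ge1$,
\[
t\,\PP(Y=t)=\sum_{e\in\mH}\PP(e\subseteq\mA,\ Y=t)=\sum_{e\in\mH}p^m\,\PP(Y_e=t)=\mu\,\PP(Y=t-1)+o(1).
\]
By induction, $\PP(Y=t)=\PP(Y=0)\,\mu^t/t!+o(1)$.

It remains to find $\PP(Y=0)$. For every $T\ge1$, Markov's inequality gives $1-\lambda/T\le\PP(Y\le T)\le1$. So every limit point $a$ of $\PP(Y=0)$ satisfies
\[
1-\mu/T\le a\sum_{t=0}^T\mu^t/t!\le1 .
\]
Letting $T\to\infty$ shows that $a=e^{-\mu}$, as required.

\subsection{Necessity} Suppose that $X$ converges in distribution to a Poisson variable. We show that $M$ is strictly balanced. By~\eqref{eq:plant} and~\eqref{eq:second},
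\[
\EE Y^3=\sum_{e,f\in\mH}\PP(e\cup f\subseteq\mA)\,\EE Y_{e\cup f}=O(\lambda\,\EE Y^2)=O(\lambda^3).
\]
Hence $Y/\lambda$ and its square are uniformly integrable.

If $[m]$ were not densest, then $\lambda\to\infty$ by~\eqref{eq:phi} and~\eqref{eq:lambda}. As $Y\le X$ and $X$ is tight, $Y/\lambda$ would tend to $0$ in probability, and therefore in mean. But its mean is $1$. So $[m]$ is densest. By Corollary~\ref{cor:XY}, $\lambda\to\mu$ and $Y$ has the same limit law as $X$. By uniform integrability the mean and variance of $Y$ converge to those of this law, so
\begin{equation}\label{eq:var}
\Var(Y)-\lambda\to0 .
\end{equation}

Suppose now that some $Q\ne[m]$ is densest as well. Then $\Phi_Q=C^{|Q|}$ and $d_Q=|Q|/c<m/c=d$. Order each edge as a solution $\bx$ in one fixed way. By~\eqref{eq:affine} the projections $\bx_Q$ take at most $n^{d_Q}$ values. By the Cauchy--Schwarz inequality and Lemma~\ref{lem:count}, at least
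\[
|\mH|^2n^{-d_Q}-|\mH|=(1-o(1))\,|\mH|^2n^{-d_Q}
\]
ordered pairs of distinct edges have the same projection, and so share at least $|Q|$ points.

In the sum $\Var(Y)=\sum_{e,f\in\mH}(p^{|e\cup f|}-p^{2m})$ every term is non-negative. Keeping only these pairs and the terms with $e=f$, we get
\[
\Var(Y)\ge\lambda(1-p^m)+(1-o(1))\,|\mH|^2n^{-d_Q}p^{2m-|Q|}=\lambda+\mu^2C^{-|Q|}-o(1).
\]
This contradicts~\eqref{eq:var}. Thus $[m]$ is the only densest set. \qed

\section{Related notions of balance}\label{sec:related}

In~\cite[Definition~6.3]{RSZ} (numbered as on arXiv), strict balance is a condition on all the matrices $M_\bx$. It requires that
\begin{equation}\label{eq:star}
\frac{|Q|}{|Q|-r_Q(M_\bx)}<\frac m{m-r}
\end{equation}
for every non-trivial solution $\bx$ and every set $Q$ consisting of at least two, but not all, of the columns of $M_\bx$.

\begin{proposition}
An admissible matrix that satisfies this condition is strictly balanced in the sense of Definition~\ref{def:c}. The condition is not necessary for the Poisson limit in Theorem~\ref{thm:local}.
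\end{proposition}

\begin{proof}
A proper solution $\bx$ exists by Lemma~\ref{lem:count}, and for it $M_\bx=M$. So~\eqref{eq:star} gives $|Q|/d_Q<m/d$ for $2\le|Q|<m$. For $|Q|=1$ the ratio is $1<m/d$. This proves the first claim.

For the second, take $M=(1,1,1,-1,-1,-1)$. This is a single admissible equation with non-zero coefficients, so it is strictly balanced and the Poisson limit holds. The solution $\bx=(1,4,5,2,3,5)$ is non-trivial, since $M_\bx=(1,1,0,-1,-1)$ has rank $1$. If $Q$ consists of the four non-zero columns, then $r_Q(M_\bx)=1$. The left side of~\eqref{eq:star} is then $4/3$, while the right side is $6/5$.
\end{proof}

The matrix in this example defines $B_3[1]$-sets, which~\cite{RSZ} treats as a strictly balanced case. Moreover, the necessity argument there starts from a subsystem of $M$ itself. Definition~\ref{def:c} therefore agrees with the way the notion is used in that direction of the original theorem.

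\end{document}
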